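\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Correlation as Verification:\\ Optimal Auctions with Ex Post Participation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study revenue-maximizing Bayesian auctions when values are correlated and no truthful bidder can be left with a loss. Rivals' bids then serve as a probabilistic test of each report. For every smooth positive prior, we bound information rents using an exponential authentication rate derived from the prior. The bound is exact when competition is strong relative to correlation. This solves the optimal auction problem for all priors near a regular independent prior, and for conditionally independent values with enough bidders. Under affiliation, the seller ranks the bidders by Myerson's virtual values, each computed as if all rivals had the lowest possible value. If the seller also cannot pay the bidders, then for symmetric, weakly correlated values the optimal auction has a fixed reserve, and the winner pays either his bid or nothing.
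\end{abstract}

\noindent\emph{Keywords:} optimal auctions, correlated values, ex post participation, probabilistic verification.

\noindent\emph{JEL Codes:} D44, D82.

\section{Introduction}

\citet{My81} found the revenue-maximizing auction for bidders with independent values. In many applications, however, values are correlated. Timber mills face the same lumber prices, and advertisers bid for the same viewer. Correlation lets the seller check each bid against the others. \citet{CM88} and \citet{MR92} show that, under a condition on beliefs, she can then extract all or nearly all of the surplus. But their mechanisms use side bets that can leave a truthful bidder with a large loss.

The natural response is to require \emph{ex post participation}: a truthful bidder never pays more than the value of what he receives. The resulting problem has been studied in depth for dominant-strategy auctions. With correlated values, that restriction can be very costly \citep{FLLT18}. For the unrestricted Bayesian problem, the literature offers linear programs and approximation bounds but, to our knowledge, no counterpart to Myerson's solution.

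This paper provides one for a broad class of priors. Our starting point is the theory of probabilistic verification of \citet{BK25}. Their seller has a test that a truthful agent passes for sure and a liar passes with a probability that falls exponentially in the size of the lie. The test discounts information rents, and this yields a new virtual value. We show that correlation discounts rents in the same way, at a rate that can be read off the prior.

The answer is simplest for affiliated values in $[0,1]$. Let
\[
\varphi_i(x\mid s)=x-\frac{\int_x^1 f(z,s)\de z}{f(x,s)}
\]
be bidder $i$'s virtual value at $x$, conditional on his rivals having values $s$. Under regularity conditions, the best dominant-strategy auction is known to earn $\E[\max_i\varphi_i(\theta_i\mid\theta_{-i})_+]$. We show, under regularity and a condition on competition, that the optimal Bayesian revenue is
\begin{equation}\label{eq:headline}
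\E\Big[\max_i\varphi_i(\theta_i\mid 0,\dots,0)_+\Big].
\end{equation}

The analysis has two parts: a reduced form for correlation, and then its application to optimal auctions.

In the first part, we associate an exponential authentication rate with each smooth positive prior. Theorem~\ref{thm:bound} says that no auction leaves smaller rents than this rate prescribes. The converse is harder. Rivals' bids make a poor test, because the event that is least likely for a bidder who understates his value is especially likely for one who overstates it. Competition removes this difficulty. Theorem~\ref{thm:reduced} says that the bound on rents is exact for every allocation rule whose winning probabilities rise fast enough with the bid.

In the second part, we maximize revenue. Theorem~\ref{thm:optimal} gives the optimal revenue and the optimal allocation. It applies on a neighborhood of every regular independent prior, for any number of bidders, symmetric or not, and for any pattern of correlation. It also applies to a standard model of conditionally independent values, however strong the correlation, once there are enough bidders. For regular, strictly affiliated priors we give a necessary and sufficient condition for \eqref{eq:headline} to be the optimal revenue. The condition can fail when there are few bidders and correlation is strong. We do not solve that case.

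These auctions may pay large rewards on rare events. We therefore also consider a seller who never pays the bidders. Theorem~\ref{thm:nosub} solves her problem exactly for symmetric, weakly correlated values. The highest bidder above a fixed reserve wins and pays his bid. He gets a full refund if the other bids are sufficiently strong evidence that he has not understated his value.

Section~\ref{sec:model} presents the model, and Section~\ref{sec:discussion} discusses it. Section~\ref{sec:tests} bounds rents. Section~\ref{sec:reduced} establishes the reduced form. Section~\ref{sec:applications} solves for optimal auctions. Section~\ref{sec:beyond} allows for interdependent values. Section~\ref{sec:literature} reviews related work, and Section~\ref{sec:conclusion} concludes. Proofs are in Appendix~\ref{sec:proofs}.

\section{Model}\label{sec:model}

\subsection{Setting}

\paragraph{Values}
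A seller (she) has one good, which is worthless to her. There are $n\ge2$ risk-neutral bidders (each he). Their private values $\theta=(\theta_1,\dots,\theta_n)$ have a strictly positive, twice continuously differentiable density $f$ on $[0,1]^n$.

When discussing bidder $i$, we write $x$ for his value, $y$ for his report, and $s=\theta_{-i}$ for his rivals' values. The joint density is $f(x,s)$, his marginal density is $f_i(x)$, and his belief is $f_i(s\mid x)=f(x,s)/f_i(x)$. Values are \emph{affiliated} if $\partial_i\partial_j\log f\ge0$ for all $i\ne j$, and \emph{strictly affiliated} if these inequalities are strict everywhere.

\paragraph{Direct verification}
We allow, but do not require, the seller to have a test of the kind in \citet{BK25}. If bidder $i$ has value $x$ and reports $y$, he passes this test with probability
\[
a_i(y\mid x)=\exp\Big(-\Big|\int_y^x\kappa_i(z)\de z\Big|\Big),
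\]
independently of his rivals' values. The precision $\kappa_i\colon[0,1]\to[0,\infty)$ is continuous. A bidder who fails is excluded and pays nothing. The classical auction problem, which is our main interest, is the case $\kappa=0$.

\paragraph{Auctions}
An \emph{allocation rule} is a Borel map $q\colon[0,1]^n\to[0,1]^n$ with $\sum_iq_i\le1$. An \emph{auction} $(q,t)$ adds Borel payments $t_i\colon[0,1]^n\to\mathbf R$, with $t_i(y,\cdot)$ integrable for each $y$. Define
\begin{align*}
Q_i(y\mid x)&=\int q_i(y,s)f_i(s\mid x)\de s,\\
D_i(y\mid x)&=\int\big[xq_i(y,s)-t_i(y,s)\big]f_i(s\mid x)\de s,
\end{align*}
and let $U_i(x)=D_i(x\mid x)$ be bidder $i$'s interim rent.

\subsection{The seller's problem}

An auction is \emph{feasible} if, for every bidder $i$,
\begin{align}
U_i(x)&\ge a_i(y\mid x)D_i(y\mid x)&&\text{for all }x,y,\tag{IC}\label{eq:IC}\\
u_i(\theta)&:=\theta_iq_i(\theta)-t_i(\theta)\ge0&&\text{for all }\theta.\tag{IR}\label{eq:IR}
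\end{align}
When $\kappa=0$, these are Bayesian incentive compatibility and ex post individual rationality, and direct mechanisms are without loss by the revelation principle. The \emph{optimal revenue} $R^*$ is the supremum of $\E[\sum_it_i]$ over feasible auctions. An auction has \emph{no subsidies} if $t_i\ge0$ for all $i$.

\section{Discussion of the model}\label{sec:discussion}

\paragraph{Participation}
Constraint \eqref{eq:IR} is the usual one in the literature on correlated auctions. It can be made to hold for each outcome of the seller's randomization: charge the winner $\theta_i$ and pay each bidder $u_i(\theta)$. If there are no subsidies, charge the winner $t_i/q_i$ instead.

The constraint protects truthful bidders. \citet{BK25} give the agent a stronger right, which is to walk away even after a lie. Our upper bounds on revenue remain valid under that right, but our auctions need not remain feasible.

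\paragraph{The prior}
Because $f$ is smooth and positive, likelihood ratios are bounded, so rivals' bids never refute a report outright. Because the bidders share a support, even the strongest of them faces competition at every bid. Both features matter for the results.

\section{Rivals' bids as tests}\label{sec:tests}

Define bidder $i$'s \emph{score} and its maximum by
\[
S_i(x,s)=-\partial_x\log f_i(s\mid x),\qquad \bar S_i(x)=\max_sS_i(x,s).
\]
A high score means that the profile $s$ becomes less likely as the bidder's value rises above $x$. It is evidence that the report $x$ is not an understatement. The score has mean zero given $x$, so $\bar S_i\ge0$. The function $\bar S_i$ vanishes identically if and only if $\theta_i$ is independent of $\theta_{-i}$.

\begin{defn}[Induced authentication rate]
Bidder $i$'s \emph{induced precision} is $\lambda_i=\kappa_i+\bar S_i$. His \emph{induced authentication rate} is $\alpha_i(y\mid x)=\exp(-|\int_y^x\lambda_i|)$. For an allocation rule $q$, let
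\[
U_i^q(x)=\int_0^x\alpha_i(y\mid x)\,Q_i(y\mid y)\de y.
\]
\end{defn}

This is the rent formula of \citet{BK25}, with precision $\lambda_i$.

\begin{thm}[Rent bound]\label{thm:bound}
In every feasible auction $(q,t)$, we have $U_i(x)\ge U_i^q(x)$ for all $i$ and $x$.
\end{thm}

The reason is the envelope inequality
\begin{equation}\label{eq:envelope}
U_i'(y)\ge Q_i(y\mid y)-\kappa_i(y)U_i(y)-\int S_i(y,s)\,u_i(y,s)f_i(s\mid y)\de s.
\end{equation}
With unrestricted side bets, the integral can be large while the rent is zero. Under \eqref{eq:IR}, the only thing a bidder can stake is his rent, so the integral is at most $\bar S_i(y)U_i(y)$.

\section{Correlation in reduced form}\label{sec:reduced}

To meet the bound, the seller must charge the winner his full report and pay all rents where the score is highest. Let $s_i^*(y)$ be a Borel selection of maximizers of $S_i(y,\cdot)$. If values are affiliated, take $s_i^*(y)=0$. Define
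\[
\beta_i(y\mid x)=\frac{f_i(s_i^*(y)\mid x)}{f_i(s_i^*(y)\mid y)}.
\]
Suppose that the report $y$ earns a reward when the rivals' bids are near $s_i^*(y)$, and that this reward is worth $U_i^q(y)$ to a truthful bidder. As the neighborhood shrinks, the incentive constraints become
\begin{equation}\label{eq:LIC}
U_i^q(x)\ge a_i(y\mid x)\Big[\beta_i(y\mid x)U_i^q(y)+(x-y)Q_i(y\mid x)\Big]\quad\text{for all }i,x,y.
\end{equation}

Monotonicity of $q$ is not enough for \eqref{eq:LIC}. A bidder who understates his value puts his reward at risk, but the rivals' bids do not exclude him from the good as a failed test would. A bidder who overstates his value may collect the reward more often than a truthful one. To control both deviations, we measure the strength of correlation. Let
\[
L=\max_{i,x,s,s'}|S_i(x,s)-S_i(x,s')|,\qquad
K=\max_{i,x,s,s'}|\partial_xS_i(x,s)-\partial_xS_i(x,s')|.
\]
If values are affiliated, set $K=0$ instead. In either case, let
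\[
\Gamma=\max\{e^L-1,\;L+K\}.
\]

\begin{defn}[Competitive allocation rule]
An allocation rule $q$ is \emph{competitive} if, for all $i$ and $x$, the function
\[
y\mapsto\exp\Big(\int_0^y\kappa_i(z)\de z-\Gamma y\Big)Q_i(y\mid x)
\]
is nondecreasing.
\end{defn}

When $\kappa=0$, this says that the probability of winning grows in the bid at a proportional rate of at least $\Gamma$. With independent values, $\Gamma=0$, and this is Myerson's monotonicity condition.

\begin{thm}[Reduced form]\label{thm:reduced}
Let $q$ be competitive. There is a sequence of feasible auctions, each with bounded payments, whose allocation rules converge uniformly to $q$ and whose rents converge uniformly to $(U_1^q,\dots,U_n^q)$.
\end{thm}

Here is the idea of the proof. A bidder who understates his value loses the good too often to gain from the lower price. A bidder who overstates it wins often at a price above his value, and the reward is small by comparison, because rents accumulate from lower types who rarely win. This gives \eqref{eq:LIC}. We then move the reward to an event of positive probability, while keeping the incentive constraints exact.

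Theorems~\ref{thm:bound} and~\ref{thm:reduced} together identify the least cost of implementing a competitive rule. For such rules, correlation is worth exactly as much as additional verification of precision $\bar S_i$.

\section{Applications: Revenue maximization with correlated values}\label{sec:applications}

\subsection{Virtual value}

Let $g_i$ be the probability density proportional to $f_i(x)\alpha_i(0\mid x)$, and let $G_i$ be its distribution function. Then
\begin{equation}\label{eq:g}
(\log g_i)'(x)=\min_s\partial_x\log f(x,s)-\kappa_i(x).
\end{equation}
Define the virtual value
\[
\varphi_i(y)=y-\frac1{f_i(y)}\int_y^1\alpha_i(y\mid x)f_i(x)\de x=y-\frac{1-G_i(y)}{g_i(y)}.
\]
The first expression is the Ball--Kattwinkel virtual value for the induced authentication rate. The second is Myerson's virtual value for $g_i$.

When $\kappa=0$, the density $g_i$ is the greatest lower bound, in the likelihood-ratio order, of all the posteriors about $\theta_i$ that the rivals' values can induce. Under affiliation it is the posterior given $s=0$, so $\varphi_i(x)=\varphi_i(x\mid0)$.

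By Fubini's theorem, every feasible auction satisfies
\begin{equation}\label{eq:revenue}
\E\Big[\sum_it_i\Big]=\E\Big[\sum_i\varphi_i(\theta_i)q_i(\theta)\Big]-\sum_i\E\big[U_i(\theta_i)-U_i^q(\theta_i)\big].
\end{equation}
Hence, for every prior, Theorem~\ref{thm:bound} gives
\[
R^*\le\bar R:=\E\Big[\max_i\varphi_i(\theta_i)_+\Big].
\]

\subsection{Optimal auctions}

Each $\varphi_i$ is continuously differentiable, with $\varphi_i(0)<0$ and $\varphi_i(1)=1$. The environment is \emph{regular} if $\varphi_i'>0$ on $[0,1]$ for every $i$. In that case, let $r_i=\varphi_i^{-1}(0)$, and let $q^*$ give the good to bidder $i$ if and only if $\varphi_i(\theta_i)>\max_{j\ne i}\varphi_j(\theta_j)_+$. For $y\in[r_i,1]$, let
\[
\hat Q_i(y)=\prod_{j\ne i}G_j\big(\varphi_j^{-1}(\varphi_i(y))\big).
\]
This is the probability of winning in Myerson's auction for the independent prior $\prod_jg_j$.

\begin{thm}[Optimal auction]\label{thm:optimal}
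Suppose that the environment is regular and that
\begin{equation}\label{eq:C}
\kappa_i(y)+\frac{\hat Q_i'(y)}{\hat Q_i(y)}\ge\Gamma\quad\text{for all $i$ and all }y\in[r_i,1].
\end{equation}
Then $R^*=\bar R$. Along every sequence of feasible auctions whose revenues tend to $R^*$, the allocation rules converge to $q^*$ in $L^1$.
\end{thm}

Thus each bidder is ranked by an index that depends on his own bid alone, and he faces a reserve that does not respond to the other bids. The seller uses what she learns from the other bids only to set payments. With independent values, $\Gamma=0$ and \eqref{eq:C} is automatic. The theorem then returns the optimal allocations of \citet{My81} and \citet{BK25} for regular environments.

We next give three classes of environments to which the theorem applies. Call a density on $[0,1]$ \emph{regular} if it is positive and $C^2$ and its Myerson virtual value has a strictly positive derivative.

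\begin{prop}[Sufficient conditions]\label{prop:sufficient}
The hypotheses of Theorem~\ref{thm:optimal} hold in each of the following cases.
\begin{enumerate}
\item[(a)] \emph{Weak correlation.} Let $\kappa=0$. Fix $n\ge2$ and regular densities $p_1,\dots,p_n$. The prior is $f(\theta)=e^{\chi(\theta)}\prod_ip_i(\theta_i)$, with $\|\chi\|_{C^2}$ sufficiently small.
\item[(b)] \emph{Many bidders.} Let $\kappa=0$. Fix a full-support distribution over states $\omega\in\{0,\dots,\bar\omega\}$, where $\bar\omega\ge1$. Fix distinct positive $C^2$ densities $p_\omega$ such that $p_0$ is regular and $p_{\omega'}/p_\omega$ is nondecreasing whenever $\omega'>\omega$. Given $\omega$, values are independent draws from $p_\omega$, and $n$ is sufficiently large.
\item[(c)] \emph{Precise direct verification.} The prior is arbitrary, and each $\kappa_i$ is a constant with $\kappa_i\ge\Gamma$ and $\kappa_i>3\max_\theta|\partial_i\log f(\theta)|$.
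\end{enumerate}
\end{prop}

Condition \eqref{eq:C} is sufficient but not necessary. Under strict affiliation, the exact domain of the formula is given by an explicit inequality.

\begin{prop}[Exact domain]\label{prop:exact}
Suppose that the environment is regular and values are strictly affiliated. Then $R^*=\bar R$ if and only if $q^*$ satisfies \eqref{eq:LIC}.
\end{prop}

\begin{exmp}[Pairwise interactions]
Let $\kappa=0$ and
\[
f(\theta)\propto\exp\Big(\frac{\sigma}{n-1}\sum_{i<j}\theta_i\theta_j\Big),\qquad\sigma\ge0.
\]
Then $g_i$ is uniform, $L=\sigma$, and $\hat Q_i(y)=y^{n-1}$. Condition \eqref{eq:C} reads $\sigma\le\log n$. Throughout this range, the good goes to the highest bidder above $1/2$, and
\[
R^*=\E\big[(2\max_i\theta_i-1)_+\big].
\]
Some bound on $\sigma$ is needed. For $n=2$, inequality \eqref{eq:LIC} with $x=0$ and $y=1$ reads $\int_{1/2}^1\int_0^ze^{\sigma zs}\de s\de z\le1$. This fails for large $\sigma$, and then $R^*<\bar R$.
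\end{exmp}

\begin{rem}[The cost of dominant strategies]
Let $\kappa=0$. Applying Myerson's argument for each fixed $s$ shows that a dominant-strategy auction satisfying \eqref{eq:IR} earns at most $\E[\max_i\varphi_i(\theta_i\mid\theta_{-i})_+]$. Under strict affiliation, $\varphi_i(x\mid s)<\varphi_i(x\mid0)$ whenever $s\ne0$ and $x<1$. So dominant strategies lose revenue at \emph{every} strictly affiliated prior covered by Theorem~\ref{thm:optimal}.
\end{rem}

\subsection{Optimal auctions without subsidies}

The revenue in Theorem~\ref{thm:optimal} is a supremum, and approaching it can require ever larger rewards. We now require $t_i\ge0$. The most that the seller can give a bidder is then the good for free, so she must spread his rent over a range of scores.

Let $\kappa=0$, let $f$ be symmetric, and drop the subscript on $S$. Write $N(x)=\Pr(\max_js_j<x\mid x)$. Consider a winner with value $x$ whose payment is refunded with total probability $z\in[0,N(x)]$. Let
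\[
\Psi(x,z)=\max\Big\{\E[S(x,s)w(s)\mid x]:\ 0\le w(s)\le\one[\max_js_j<x],\ \E[w(s)\mid x]=z\Big\}.
\]
The maximum is attained by refunding when the score exceeds a cutoff.

\begin{thm}[Optimal auction without subsidies]\label{thm:nosub}
Fix $n\ge2$ and a regular density $p$, and let $\kappa=0$. There is $\eta>0$ such that the following holds for every symmetric prior $f(\theta)=e^{\chi(\theta)}\prod_ip(\theta_i)$ with $\|\chi\|_{C^2}\le\eta$. Among feasible auctions with no subsidies, revenue is maximized by an auction of the following form.
\begin{enumerate}
\item[(i)] The highest bidder wins if his bid $x$ exceeds a reserve $r\in(0,1)$. Losers pay nothing.
\item[(ii)] The winner pays $x$ if $S(x,s)<\mu(x)$ and pays nothing if $S(x,s)>\mu(x)$. At equality, the seller randomizes between these payments.
\end{enumerate}
The cutoff $\mu(x)$ and the randomization are set so that type $x$ gets the good for free with probability $U(x)/x$, where
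\begin{gather}
U'(x)=N(x)-x\Psi\big(x,U(x)/x\big),\qquad U(r)=0,\label{eq:ODE}\\
rf_1(r)=\int_r^1\exp\Big(-\int_r^x\mu(z)\de z\Big)f_1(x)\de x.\label{eq:reserve}
\end{gather}
All optimal auctions have the same allocation rule almost everywhere.
\end{thm}

Equation \eqref{eq:reserve} says that the Ball--Kattwinkel virtual value vanishes at the reserve. The precision is now the score $\mu$ at which the marginal refund is paid. With two strictly affiliated bidders, rule (ii) is simple: the winner pays nothing if the losing bid is low enough, and otherwise he pays his own bid.

The difficulty in the proof is that allocating the good now has a second benefit, because it creates room for a refund. This benefit depends on all the bids, and it could upset the ranking of the bidders. We rule this out by showing that $\mu$ cannot rise quickly.

In large markets, subsidies are almost worthless even when correlation is strong. The seller can pay all rents as small discounts to the winner, granted when the other bids point to the lowest state.

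\begin{prop}[Large markets without subsidies]\label{prop:large}
In the setting of Proposition~\ref{prop:sufficient}(b), there are constants $C$ and $\zeta<1$ such that, for all large $n$, some feasible auction with no subsidies earns at least $R^*-Cn\zeta^n$.
\end{prop}

\section{Beyond private values}\label{sec:beyond}

The reduced form also applies when values are interdependent. Interpret $\theta_i$ as a signal, and let bidder $i$'s value be $\theta_i+\delta\sum_{j\ne i}\theta_j$, where $0\le\delta\le1$. The case $\delta=1$ is a pure common value. Constraints \eqref{eq:IC} and \eqref{eq:IR} are imposed with these values.

\begin{prop}[Interdependent values]\label{prop:inter}
Let $f$ be symmetric and $\kappa=0$, and drop the subscripts on $g$, $G$, and $\varphi$. Suppose that $\varphi'>\delta$ and $(n-1)g/G\ge\Gamma$ on $(0,1]$. Then the optimal revenue is
\[
\E\Big[\max_i\Big(\varphi(\theta_i)+\delta\sum_{j\ne i}\theta_j\Big)_+\Big].
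\]
\end{prop}

\section{Related literature}\label{sec:literature}

We take the exponential authentication rate, the discounted rent formula, and the associated virtual value from \citet{BK25}. In their applications the rate is a primitive that represents a most-discerning testing technology. Here it is derived from the prior. The underlying tests can favor liars, so global incentive compatibility needs a different argument.

The closest precedents concern one agent and an exogenous signal. \citet{RS88} show how such a signal can eliminate rents. \citet{DG91} and \citet{GS06} solve versions of that problem with limited liability and finitely many signal realizations; see also \citet{DV20}. The idea of concentrating rents on the realization with the most favorable likelihood ratio comes from this work, and Theorem~\ref{thm:bound} extends its logic. The all-or-nothing payments in Theorem~\ref{thm:nosub} resemble the contracts that \citet{In90} finds under moral hazard. Inequality \eqref{eq:envelope} is also a form of the linkage principle of \citet{MW82}. In an auction, the signal consists of the rivals' reports, and it determines who receives the good. Our contribution is to show that competition then delivers global incentive compatibility, and to solve the resulting problem for all bidders jointly.

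For auctions, \citet{Ro91} shows that limited liability prevents full surplus extraction near independence. \citet{Se03}, \citet{CE07}, and \citet{RT16} use conditional virtual values to characterize optimal mechanisms under dominant-strategy or ex post incentives. Recent extensions of Myerson's auction to correlated bidders build on the same virtual values \citep{GLC26,SG26}. \citet{Ron01}, \citet{DFK11}, and \citet{PP15} study the computation and approximation of optimal dominant-strategy auctions.

\citet{FLLT18} study our problem, with $\kappa=0$. They show that the ratio of Bayesian to dominant-strategy revenue is unbounded in general, and at most $5$ when there are no subsidies and the conditional distributions are regular. In one of their examples, the buyer pays his full value and is rewarded after an informative signal. They do not characterize the optimum.

\section{Conclusion}\label{sec:conclusion}

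Under ex post participation, correlation works as a verification technology of finite precision. When competition is strong enough, this precision is all that the seller needs to know in order to compute rents, and the optimal auction maximizes a virtual surplus.

Several cases remain open. When \eqref{eq:LIC} fails, or when virtual values are not increasing, the envelope condition no longer suffices to find the optimum. Our exact solution without subsidies requires symmetry and weak correlation. Finally, we have not solved the problem in which a bidder may withdraw after misreporting.

\appendix

\section{Proofs}\label{sec:proofs}

When a single bidder is under discussion, we drop his subscript, except on $f_i$.

\subsection{Proof of Theorem~\ref{thm:bound}}

Write
\begin{equation}\label{eq:D}
D(y\mid x)=\int u(y,s)f_i(s\mid x)\de s+(x-y)Q(y\mid x).
\end{equation}
The ratio $f_i(s\mid x)/f_i(s\mid y)$ and the rate $a$ are bounded away from zero, and $u\ge0$. So \eqref{eq:IC} for type $0$ shows that $U$ is bounded. Therefore $|a(y\mid x)D(y\mid x)-U(y)|\le C|x-y|$ for some constant $C$. By \eqref{eq:IC}, $U(x)\ge U(y)-C|x-y|$ for all $x$ and $y$, so $U$ is Lipschitz.

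Let $y\in(0,1)$ be a point at which $U$ is differentiable. The function $x\mapsto a(y\mid x)D(y\mid x)$ lies below $U$ and touches it at $y$. Comparing right derivatives gives \eqref{eq:envelope}. Equivalently,
\[
U'(y)+\lambda(y)U(y)\ge Q(y\mid y)+\xi(y),
\]
where
\[
\xi(y)=\int\big[\bar S(y)-S(y,s)\big]u(y,s)f_i(s\mid y)\de s\ge0.
\]
Multiply by $\exp(\int_0^y\lambda)$, integrate, and use $U(0)\ge0$. We get
\begin{equation}\label{eq:slack}
U(x)\ge U^q(x)+\int_0^x\alpha(y\mid x)\xi(y)\de y\ge U^q(x).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:reduced}}

\begin{lem}[Global incentives]\label{lem:global}
If $q$ is competitive, then \eqref{eq:LIC} holds. If $q$ is competitive, or if each $Q_i(\cdot\mid x)$ is nondecreasing, then $U_i^q(y)\le Q_i(y\mid y)$ for all $i$ and $y$.
\end{lem}

\begin{proof}
Let $A(x)=\exp(\int_0^x\kappa)$ and $M(x)=\exp(\int_0^x\bar S)$. Define
\[
H(y\mid x)=A(y)M(x)Q(y\mid x),\qquad W(x)=A(x)M(x)U^q(x)=\int_0^xH(z\mid z)\de z.
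\]
The logarithmic derivative of $M(x)f_i(s\mid x)$ in $x$ is $\bar S(x)-S(x,s)\in[0,L]$. Hence
\begin{equation}\label{eq:Hx}
H(y\mid x)\le H(y\mid x')\le e^{L(x'-x)}H(y\mid x)\quad\text{for }x\le x'.
\end{equation}
Under either hypothesis, $H$ is also nondecreasing in its first argument. So $W(y)\le H(y\mid y)$, which is the second claim.

Now let $q$ be competitive, so that
\begin{equation}\label{eq:Hy}
H(y'\mid x)\ge e^{\Gamma(y'-y)}H(y\mid x)\quad\text{for }y\le y'.
\end{equation}
Fix $x$ and $y$, and put $d=\int_y^x[\bar S(z)-S(z,s^*(y))]\de z$. Let $D^*(y\mid x)$ denote the bracket in \eqref{eq:LIC}. Then $A(y)M(x)D^*(y\mid x)=e^dW(y)+(x-y)H(y\mid x)$. We will show that
\begin{equation}\label{eq:W}
W(x)\ge e^dW(y)+(x-y)H(y\mid x).
\end{equation}
This says that $U^q(x)\ge[A(y)/A(x)]D^*(y\mid x)$. It implies \eqref{eq:LIC}, because $U^q\ge0$ and $0<a(y\mid x)\le A(y)/A(x)$.

\emph{Understatement.} Let $h=x-y>0$. For $z=y+v\in[y,x]$, inequalities \eqref{eq:Hx} and \eqref{eq:Hy} give $H(z\mid z)\ge e^{\Gamma v-L(h-v)}H(y\mid x)$. By Jensen's inequality and $\Gamma\ge L+K$,
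\[
W(x)-W(y)\ge he^{(\Gamma-L)h/2}H(y\mid x)\ge he^{Kh/2}H(y\mid x).
\]
Next, $\bar S(z)-S(z,s^*(y))\le K(z-y)$. Under affiliation both sides are zero. Otherwise, this follows from the definition of $K$, since $s^*(y)$ maximizes $S(y,\cdot)$. Thus $d\le Kh^2/2$. Since $h\le1$, convexity gives $e^d-1\le h(e^{Kh/2}-1)$. Finally, $W(y)\le H(y\mid y)\le H(y\mid x)$. Therefore
\[
W(x)-W(y)-hH(y\mid x)\ge h(e^{Kh/2}-1)H(y\mid x)\ge(e^d-1)W(y),
\]
which is \eqref{eq:W}.

\emph{Overstatement.} Let $h=y-x>0$. Now $d\le0$, so it suffices to show that $W(y)-W(x)\le hH(y\mid x)$. For $z=y-v\in[x,y]$, we have $H(z\mid z)\le e^{-\Gamma v+L(h-v)}H(y\mid x)$. Hence
\[
W(y)-W(x)\le hJ(h)H(y\mid x),\qquad J(h)=\int_0^1e^{h[L-(L+\Gamma)v]}\de v.
\]
The function $J$ is convex and $J(0)=1$, so it is enough to check that $J(1)\le1$. This is clear if $L=0$. Otherwise, let $\gamma=e^L-1\le\Gamma$. Since $J(1)$ decreases in $\Gamma$,
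\[
J(1)\le\frac{\gamma+1-e^{-\gamma}}{\gamma+\log(1+\gamma)}\le1.
\]
The last step follows by integrating $e^{-v}\le1/(1+v)$ over $[0,\gamma]$.
\end{proof}

To restore exact incentives after approximating the reward, we mix with a strictly truthful mechanism. This is a familiar device; see, for example, \citet{NST12}. The \emph{random-price auction} is $q_i=\theta_i/n$ and $t_i=\theta_i^2/(2n)$. Let $B$ bound the absolute values of the first two $x$-derivatives of $f_i(s\mid x)/f_i(s\mid y)$, over all $i,x,y,s$.

\begin{lem}[Exact implementation]\label{lem:exact}
Let $q$ satisfy \eqref{eq:LIC} and $U_i^q(y)\le Q_i(y\mid y)$ for all $i$ and $y$. Let $\varepsilon>0$ satisfy $\varepsilon':=n(1+3B)\varepsilon\le1$. Let $\tau_i\colon[0,1]^n\to\{0,1\}$ be Borel, and put $\pi_i(y\mid x)=\int\tau_i(y,s)f_i(s\mid x)\de s$. Suppose that, whenever $Q_i(y\mid y)>0$, we have $\pi_i(y\mid y)>0$ and the function
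\[
\Delta_{i,y}(x)=\frac{\pi_i(y\mid x)}{\pi_i(y\mid y)}-\beta_i(y\mid x)
\]
and its first two derivatives are bounded in absolute value by $\varepsilon$. For such $y$, set
\begin{align*}
\tilde q_i(y,s)&=\Big(1-\Delta_{i,y}'(y)\frac{U_i^q(y)}{Q_i(y\mid y)}\Big)q_i(y,s),\\
\tilde t_i(y,s)&=y\tilde q_i(y,s)-\frac{U_i^q(y)}{\pi_i(y\mid y)}\tau_i(y,s).
\end{align*}
For other $y$, set $\tilde q_i=q_i$ and $\tilde t_i=yq_i$. Run the random-price auction with probability $\varepsilon'$ and $(\tilde q,\tilde t)$ otherwise. This auction is feasible, and it earns at least $\E[\sum_i\varphi_iq_i]-\varepsilon-\varepsilon'$.
\end{lem}

\begin{proof}
Suppose $Q(y\mid y)>0$. The number $\Delta_y'(y)$ is $\bar S(y)$ minus an average of $S(y,\cdot)$, so it lies in $[0,\varepsilon]$. Hence $(1-\varepsilon)q\le\tilde q\le q$. The auction $(\tilde q,\tilde t)$ satisfies \eqref{eq:IR} and has rents $U^q$. Its deviation payoff $\tilde D$ satisfies
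\[
\tilde D(y\mid x)-D^*(y\mid x)=U^q(y)\Big[\Delta_y(x)-\Delta_y'(y)(x-y)\frac{Q(y\mid x)}{Q(y\mid y)}\Big].
\]
The bracket and its $x$-derivative vanish at $x=y$, and its second derivative is at most $(1+3B)\varepsilon$. Since $0\le U^q\le1$, inequality \eqref{eq:LIC} gives
\[
a(y\mid x)\tilde D(y\mid x)-U^q(x)\le a(y\mid x)\,\varepsilon'\,\frac{(x-y)^2}{2n}.
\]
This also holds if $Q(y\mid y)=0$, since then $U^q(y)=0$ and $\tilde D(y\mid x)=0$.

In the random-price auction, the slack in \eqref{eq:IC} is
\[
\frac{x^2-a(y\mid x)[x^2-(x-y)^2]}{2n}\ge a(y\mid x)\frac{(x-y)^2}{2n}.
\]
So the mixture is feasible. The auction $(\tilde q,\tilde t)$ earns at least $\E[\sum_i\varphi_iq_i]-\varepsilon$ and at most $1$. The random-price auction earns a nonnegative amount. The revenue bound follows.
\end{proof}

To prove the theorem, let $\tau_i(y,s)=\one[\|s-s_i^*(y)\|_\infty\le1/k]$. Then $\pi_i(y\mid x)/\pi_i(y\mid y)$ is an average of $f_i(s\mid x)/f_i(s\mid y)$ over $s$ near $s_i^*(y)$, with weights that do not depend on $x$. By uniform continuity, $\Delta_{i,y}\to0$ in $C^2$, uniformly in $y$, as $k\to\infty$. By Lemma~\ref{lem:global}, we may apply Lemma~\ref{lem:exact} with $\varepsilon\to0$. The resulting allocation rules and rents converge uniformly to $q$ and $U^q$. For each $k$, the probability $\pi_i(y\mid y)$ is bounded away from zero, so payments are bounded.

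\subsection{Proof of Theorem~\ref{thm:optimal}}

Let $Q_i^*$ be the winning probability under $q^*$. It vanishes for $y\le r_i$. For $y>r_i$,
\begin{equation}\label{eq:ratio}
\frac{Q_i^*(y\mid x)}{\hat Q_i(y)}=\E\bigg[\frac{f_i(\tilde s\mid x)}{\prod_{j\ne i}g_j(\tilde s_j)}\bigg],
\end{equation}
where the $\tilde s_j$ are independent and $\tilde s_j$ has density $g_j$ conditioned on $[0,\varphi_j^{-1}(\varphi_i(y))]$. By \eqref{eq:g}, applied to bidder $j$, the integrand is nondecreasing in each $\tilde s_j$. Each $\tilde s_j$ increases stochastically with $y$. So the ratio \eqref{eq:ratio} is nondecreasing in $y$. Together with \eqref{eq:C}, this shows that $q^*$ is competitive. Theorem~\ref{thm:reduced} and \eqref{eq:revenue} give $R^*\ge\bar R$, and hence $R^*=\bar R$.

Now take feasible auctions $(q^k,t^k)$ with revenues tending to $\bar R$. By \eqref{eq:revenue} and Theorem~\ref{thm:bound},
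\[
\E\Big[\max_i(\varphi_i)_+-\sum_i\varphi_iq_i^k\Big]\to0.
\]
The gap between the two largest of $0,\varphi_1(\theta_1),\dots,\varphi_n(\theta_n)$ is positive almost everywhere. The integrand is at least this gap times $\max_i|q_i^k-q_i^*|$. Hence $q^k\to q^*$ in measure, and so in $L^1$. This paragraph uses regularity but not \eqref{eq:C}.

\subsection{Proof of Proposition~\ref{prop:sufficient}}

With $y_j=\varphi_j^{-1}(\varphi_i(y))$, we have
\[
\varphi_i'=2+(\log g_i)'\,\frac{1-G_i}{g_i},\qquad
\frac{\hat Q_i'(y)}{\hat Q_i(y)}=\sum_{j\ne i}\frac{g_j(y_j)}{G_j(y_j)}\,\frac{\varphi_i'(y)}{\varphi_j'(y_j)}.
\]

(a) Let $\|\chi\|_{C^2}\to0$. Then $\Gamma\to0$. By \eqref{eq:g}, $g_i\to p_i$ in $C^1$, so $\varphi_i$ converges in $C^1$ to the virtual value of $p_i$. Thus the environment is eventually regular, and $\hat Q_i'/\hat Q_i$ stays bounded away from zero.

(b) The derivative $\partial_i\log f(\theta)$ is the posterior mean, given $\theta$, of $(\log p_\omega)'(\theta_i)$. So $L$ is bounded uniformly in $n$. For $i\ne j$, the derivative $\partial_i\partial_j\log f$ is the posterior covariance of $(\log p_\omega)'(\theta_i)$ and $(\log p_\omega)'(\theta_j)$. Both are nondecreasing in $\omega$, so values are affiliated. Hence $\Gamma$ is bounded uniformly in $n$.

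The density $g_i$ is the mixture of the $p_\omega$ with weights proportional to $\Pr(\omega)p_\omega(0)^{n-1}$. For $\omega\ne0$, the ratio $p_\omega/p_0$ is nondecreasing and nonconstant and has mean one under $p_0$, so $p_\omega(0)<p_0(0)$. Thus $g_i\to p_0$ in $C^1$, and the environment is eventually regular. By symmetry,
\begin{equation}\label{eq:growth}
\hat Q_i'/\hat Q_i\ge(n-1)\min_{\omega,x}p_\omega(x),
\end{equation}
which eventually exceeds $\Gamma$.

(c) Let $\ell=\max_\theta|\partial_i\log f|$. By \eqref{eq:g}, $(\log g_i)'$ lies in $[-\kappa_i-\ell,-\kappa_i+\ell]$. So $(1-G_i)/g_i\le1/(\kappa_i-\ell)$, and $\varphi_i'\ge2-(\kappa_i+\ell)/(\kappa_i-\ell)>0$. Condition \eqref{eq:C} holds because $\hat Q_i'\ge0$.

\subsection{Proof of Proposition~\ref{prop:exact}}

Each $Q_i^*(\cdot\mid x)$ is nondecreasing, so $U_i^{q^*}(y)\le Q_i^*(y\mid y)$ by Lemma~\ref{lem:global}. If \eqref{eq:LIC} holds, then Lemma~\ref{lem:exact} applies as in the proof of Theorem~\ref{thm:reduced}, and $R^*=\bar R$.

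Conversely, take feasible auctions with revenues tending to $\bar R$, and index their associated functions by $k$. As shown in the proof of Theorem~\ref{thm:optimal}, $q^k\to q^*$ in $L^1$. Hence $U^{q^k}\to U^{q^*}$ uniformly. By \eqref{eq:revenue} and \eqref{eq:slack}, $U^k-U^{q^k}\to0$ in $L^1$ and $\int_0^1(1-y)\xi^k(y)\de y\to0$. Along a subsequence, for almost every $y$,
\[
U^k(y)\to U^{q^*}(y),\qquad\xi^k(y)\to0,\qquad\int|q^k(y,s)-q^*(y,s)|\de s\to0.
\]
By strict affiliation and compactness, $\bar S(y)-S(y,s)\ge c\|s\|_1$ for some $c>0$. By smoothness, $|f_i(s\mid x)/f_i(s\mid y)-\beta(y\mid x)|\le C\|s\|_1$. Therefore
\[
\Big|\int u^k(y,s)f_i(s\mid x)\de s-\beta(y\mid x)U^k(y)\Big|\le\frac Cc\,\xi^k(y).
\]
Using \eqref{eq:D}, pass to the limit in \eqref{eq:IC}. This gives \eqref{eq:LIC} for almost every $x$ and almost every $y$. Both sides are continuous on $\{y>r_i\}$, so \eqref{eq:LIC} holds throughout that set. For $y\le r_i$, its right side is zero.

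\subsection{Proof of Theorem~\ref{thm:nosub}}

Below, $c$ and $C$ denote positive constants that depend only on $p$ and $n$, and $O(\eta)$ denotes a quantity bounded by $C\eta$. We take $\eta$ small relative to these constants. Let $P$ be the distribution function of $p$, let $\varphi^0$ be its virtual value, and let $r_0\in(0,1)$ be the zero of $\varphi^0$.

We have $S(x,s)=-\partial_x\chi(x,s)+\E[\partial_x\chi\mid x]$. So $b:=\max|S|$ is $O(\eta)$, and $S$ is $O(\eta)$-Lipschitz in $(x,s)$. The first two $x$-derivatives of $f_1(s\mid x)$ are $O(\eta)$. The functions $f_1-p$ and $N-P^{n-1}$ are $O(\eta)$ in $C^1$.

In Steps 1--3, $r$ is an arbitrary point of $I=[r_0/2,(1+r_0)/2]$.

\paragraph{Step 1: Rents and cutoffs.}
For $x\ge r_0/2$ and $0\le z\le N(x)$, the Neyman--Pearson argument gives
\begin{equation}\label{eq:Psi}
\Psi(x,z)=\min_{|l|\le b}\Big\{lz+\E\big[(S(x,s)-l)_+\one[\max_js_j<x]\mid x\big]\Big\}.
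\end{equation}
If $0<z<N(x)$, the minimizers are the numbers $l$ such that
\begin{equation}\label{eq:quantile}
\Pr(S>l,\ \max_js_j<x\mid x)\le z\le\Pr(S\ge l,\ \max_js_j<x\mid x).
\end{equation}
There is exactly one such number, because $S(x,\cdot)$ is continuous and the density is positive on the connected set $[0,x]^{n-1}$.

Use \eqref{eq:Psi} to define $\Psi$ for all real $z$. Each function in braces is $O(\eta)$-Lipschitz in $(x,z)$, and hence so is $\Psi$. Also $\Psi(x,0)=0$. Thus \eqref{eq:ODE} has a unique solution on $[r,1]$, and this solution depends continuously on $r$. It satisfies $|U'-N|\le b|U|$, so
\[
U'(x)=P(x)^{n-1}+O(\eta)\ge c,\qquad U(x)\le(x-r)P(x)^{n-1}+O(\eta).
\]
Since $r\ge r_0/2$, it follows that $xU'-U\ge c$ and $xN-U\ge c$. Therefore $Z(x)=U(x)/x$ is increasing and Lipschitz, and
\begin{equation}\label{eq:rho}
\rho(x):=Z(x)/N(x)\in(0,1-c]\quad\text{for }x\in(r,1].
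\end{equation}
The function $U'-N=-x\Psi(x,Z(x))$ is $O(\eta)$-Lipschitz, and $N'\ge c$. So $U'$ is Lipschitz, with $U''\ge c$ almost everywhere on $[r,1]$.

For $x>r$, let $\mu(x)$ be the solution of \eqref{eq:quantile} with $z=Z(x)$. As the unique minimizer in \eqref{eq:Psi}, it is continuous in $(x,r)$ on $\{x>r\}$. For $x\le r$, set $\mu(x)=b$ and $U(x)=0$.

\paragraph{Step 2: Feasibility.}
Let $q(y,s)=\one[y>r,\ \max_js_j<y]$. Let $w(y,s)\le q(y,s)$ be the probability of getting the good for free under rule (ii), so that $t=y(q-w)\ge0$ and $u=yw\ge0$. For $y>r$, we have $\E[w\mid y]=Z(y)$ and $\E[Sw\mid y]=\Psi(y,Z(y))$. Moreover,
\[
D(y\mid x)=\int\big[yw(y,s)+(x-y)q(y,s)\big]f_1(s\mid x)\de s.
\]
At $x=y$, this function of $x$ has value $U(y)$ and, by \eqref{eq:ODE}, derivative $U'(y)$. Its second derivative is $O(\eta)$. So $U-D(y\mid\cdot)$ is convex on $[r,1]$, with minimum zero at $y$. This proves \eqref{eq:IC} for $x\ge r$.

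Also $\partial_xD(y\mid x)=Q(y\mid x)+O(\eta)>0$. So for $x<r$, we have $D(y\mid x)\le D(y\mid r)\le U(r)=0$. Reports $y\le r$ yield zero. The auction is therefore feasible.

\paragraph{Step 3: The cutoff cannot rise quickly.}
We claim that
\begin{equation}\label{eq:onesided}
\mu(x')\le\mu(x)+C\eta(x'-x)\quad\text{for }r<x<x'\le1.
\end{equation}
It suffices to prove this when $\epsilon=x'-x$ is below a small constant, and then to subdivide.

Parametrize the winning set by $v\in V=[0,1]^{n-1}$, with $s_j=P^{-1}(v_jP(x))$. Let $T_x(v)=S(x,s)$. Let $\nu_x$ be the law of $v$ conditional on the value $x$ and on winning. Its density $k_x$ is proportional to $e^{\chi(x,s)}$. Both $T_x(v)$ and $\log k_x(v)$ are $O(\eta)$-Lipschitz in $(x,v)$.

Consider the compact set $F=\{v\in V:T_{x'}(v)\ge\mu(x')\}$. By \eqref{eq:quantile}, $\nu_{x'}(F)\ge\rho(x')$. Since $Z$ is increasing and $\log N$ is Lipschitz on $[r,1]$, we have $\rho(x')\ge e^{-C\epsilon}\rho(x)$. Hence, for a constant $C_1$,
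\[
\nu_x(F)\ge e^{-C_1\epsilon}\rho(x).
\]

For $h\in(0,1)$, let $F_h=(1-h)F+hV\subset V$. We use the Pr\'ekopa--Leindler inequality \citep[see][]{Ga02}: if nonnegative integrable functions on Euclidean space satisfy $\phi_3((1-h)v+hv')\ge\phi_1(v)^{1-h}\phi_2(v')^h$ for all $v$ and $v'$, then $\int\phi_3\ge(\int\phi_1)^{1-h}(\int\phi_2)^h$. Because $\log k_x$ is $O(\eta)$-Lipschitz on $V$, the hypothesis holds for
\[
\phi_1=k_x\one_F,\qquad\phi_2=k_x\one_V,\qquad\phi_3=e^{C\eta h}k_x\one_{F_h}.
\]
Using \eqref{eq:rho} and the smallness of $\eta$, we get, for a constant $c_1>0$,
\[
\nu_x(F_h)\ge\rho(x)\exp\big(h\log(1/\rho(x))-C\eta h-C_1\epsilon\big)\ge\rho(x)e^{c_1h-C_1\epsilon}.
\]
Take $h=2C_1\epsilon/c_1$. Then $\nu_x(F_h)>\rho(x)\ge\nu_x(T_x>\mu(x))$, so $T_x\le\mu(x)$ at some point of $F_h$. But every point of $F_h$ is within distance $Ch$ of $F$, so $T_x\ge\mu(x')-C\eta(\epsilon+h)$ on $F_h$. This proves \eqref{eq:onesided}.

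\paragraph{Step 4: The reserve.}
Define
\[
m(y)=\frac1{f_1(y)}\int_y^1\exp\Big(-\int_y^x\mu\Big)f_1(x)\de x,\qquad\varphi^\mu(y)=y-m(y).
\]
The function $m$ is Lipschitz, with $m'=-1+(\mu-f_1'/f_1)m$ almost everywhere. Since $|\mu|\le b$, we have $\varphi^\mu=\varphi^0+O(\eta)$ and $(\varphi^\mu)'=(\varphi^0)'+O(\eta)\ge c$ almost everywhere.

Recall that $\mu$ depends on $r$. By dominated convergence, $\varphi^\mu(r)$ is continuous in $r$. It is negative at the left endpoint of $I$ and positive at the right endpoint. Fix $r$ with $\varphi^\mu(r)=0$. This is \eqref{eq:reserve}.

\paragraph{Step 5: Optimality.}
Consider any feasible auction with no subsidies. By \eqref{eq:envelope},
\[
U_i'(y)+\mu(y)U_i(y)\ge\E\big[q_i-(S_i-\mu(y))u_i\mid\theta_i=y\big]\quad\text{almost everywhere}.
\]
Integrate as in the proof of Theorem~\ref{thm:bound}, take expectations, and apply Fubini's theorem. This gives $\E[u_i]\ge\E[m(\theta_i)(q_i-(S_i-\mu(\theta_i))u_i)]$. Since $0\le u_i\le\theta_iq_i$, we obtain
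\begin{equation}\label{eq:psi}
\E[t_i]\le\E\big[\varphi^\mu(\theta_i)q_i+m(\theta_i)(S_i-\mu(\theta_i))u_i\big]\le\E[\psi_iq_i],
\end{equation}
where
\[
\psi_i(\theta)=\varphi^\mu(\theta_i)+\theta_im(\theta_i)\big(S_i(\theta)-\mu(\theta_i)\big)_+.
\]
For the auction of Step 2, both inequalities in \eqref{eq:psi} are equalities. The first is an equality because $U(0)=0$ and \eqref{eq:envelope} binds. The second is an equality by rule (ii). It remains to show that this auction's allocation is, at almost every $\theta$, the unique maximizer of $\sum_i\psi_iq_i$.

If $\theta_i<r$, then $\mu(\theta_i)=b$, so $\psi_i=\varphi^\mu(\theta_i)<0$. If $\theta_i>r$, then $\psi_i>0$. Suppose $\theta_i>\theta_j>r$, and let $h=\theta_i-\theta_j$. By symmetry, $S_j(\theta)$ is $S_i$ evaluated at the profile with coordinates $i$ and $j$ exchanged. So $|S_i(\theta)-S_j(\theta)|\le C\eta h$. With \eqref{eq:onesided}, this gives
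\[
(S_i-\mu(\theta_i))_+\ge(S_j-\mu(\theta_j))_+-C\eta h.
\]
These positive parts are at most $2b$, and $x\mapsto xm(x)$ is nonnegative and $C$-Lipschitz. Hence $\psi_i-\psi_j\ge(c-C\eta)h>0$. This proves optimality and the uniqueness of the allocation.

\subsection{Proof of Proposition~\ref{prop:large}}

Here constants do not depend on $n$. For large $n$, the rule $q^*$ is competitive, so Lemma~\ref{lem:global} applies. Let $P_\omega$ be the distribution function of $p_\omega$, and let
\[
\zeta=\max_{\omega\ne0}\int_0^1\sqrt{p_0p_\omega}<1.
\]
For $\omega\ne0$, the function $\sqrt{p_\omega/p_0}$ is nondecreasing. Hence $\int_0^y\sqrt{p_0p_\omega}\le\zeta P_0(y)$ and $p_\omega(0)/p_0(0)\le\zeta^2$.

Write $\mathbf p_\omega(s)=\prod_jp_\omega(s_j)$, so that $f_i(s\mid x)=\sum_\omega\Pr(\omega\mid x)\mathbf p_\omega(s)$. The functions $\Pr(\omega\mid\cdot)$ are positive and $C^2$ and do not depend on $n$. So the constant $B$ can be chosen independently of $n$. We apply Lemma~\ref{lem:exact} to $q^*$ with
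\[
\tau(y,s)=\one\big[\max_js_j<y\ \text{ and }\ \mathbf p_0(s)\ge\mathbf p_\omega(s)\text{ for all }\omega\big].
\]

Fix $y>r_i$, and let $c_\omega=P_0(y)^{-(n-1)}\int\tau(y,s)\mathbf p_\omega(s)\de s$. Where $\tau=1$, we have $\mathbf p_\omega\le\sqrt{\mathbf p_0\mathbf p_\omega}$. On the rest of $[0,y)^{n-1}$, we have $\mathbf p_0\le\sum_{\omega\ne0}\sqrt{\mathbf p_0\mathbf p_\omega}$. Therefore
\[
c_\omega\le\zeta^{n-1}\ \text{ for }\omega\ne0,\qquad1-\bar\omega\zeta^{n-1}\le c_0\le1.
\]
As functions of $x$, the probability $\pi(y\mid x)$ is proportional to $\sum_\omega c_\omega\Pr(\omega\mid x)$, and $f_i(0\mid x)$ is proportional to $\sum_\omega(p_\omega(0)/p_0(0))^{n-1}\Pr(\omega\mid x)$. So both $\pi(y\mid\cdot)/\pi(y\mid y)$ and $\beta(y\mid\cdot)$ are within $C\zeta^n$, in $C^2$, of $\Pr(\omega=0\mid\cdot)/\Pr(\omega=0\mid y)$. Lemma~\ref{lem:exact} applies with $\varepsilon=2C\zeta^n$ and gives the stated revenue.

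It remains to check that payments are nonnegative. Use the notation of Lemma~\ref{lem:global}. By \eqref{eq:Hx}, \eqref{eq:growth}, and the monotonicity of \eqref{eq:ratio}, we have $H(z\mid z)\le e^{-c(n-1)(y-z)}H(y\mid y)$ for $z\le y$. Integrating gives $U^{q^*}(y)\le CQ^*(y\mid y)/n$. Since $P_\omega\le P_0$, we also have $Q^*(y\mid y)\le P_0(y)^{n-1}\le C\pi(y\mid y)$. For $y>r_i$, we have $\tau\le q^*$, and so
\[
\tilde t(y,s)\ge\big[(1-\varepsilon)r_i-C/n\big]q^*(y,s).
\]
This is nonnegative for large $n$, because $r_i$ converges to the positive monopoly price for $p_0$. For $y\le r_i$, we have $\tilde t=0$. The random-price auction also has no subsidies.

\subsection{Proof of Proposition~\ref{prop:inter}}

Let $t_i'=t_i-\delta q_i\sum_{j\ne i}\theta_j$. Then $(q,t)$ is feasible with interdependent values if and only if $(q,t')$ is feasible with private values. By \eqref{eq:revenue} and Theorem~\ref{thm:bound}, revenue is at most
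\[
\E\Big[\sum_i\Big(\varphi(\theta_i)+\delta\sum_{j\ne i}\theta_j\Big)q_i\Big].
\]
By Theorem~\ref{thm:reduced}, this amount can be approached if $q$ is competitive. Since $\varphi'>\delta$, it is maximized by
\[
q_i(y,s)=\one[\max_js_j<y]\;\one\Big[\varphi(y)+\delta\sum_js_j>0\Big].
\]
For this rule, $Q_i(y\mid x)/G(y)^{n-1}$ has the form \eqref{eq:ratio}, with each $\tilde s_j$ conditioned on $[0,y]$ and the integrand multiplied by the second indicator. That indicator is nondecreasing in $y$ and in $s$. So the ratio is nondecreasing on $(0,1]$. Since $(n-1)g/G\ge\Gamma$ and $Q_i(0\mid x)=0$, the rule is competitive.

\end{document}
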